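\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}

\begin{document}

\title{Effective conductance and noise in spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orient a uniform spanning forest towards its roots, erase the outgoing edge of each vertex with probability $\eps$, and resample the erased edges jointly given the others. On any finite graph with two sets of roots, we prove that a given vertex passes from the first set to the second with probability at most $\eps/(1-\eps)$ times the effective conductance between them.

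The same method shows that the macroscopic connections of the planar wired spanning tree to its boundary are noise stable, uniformly in the mesh, and that they remain correlated for every $\eps<1$. In dimension three they are noise sensitive, and the threshold at mesh $1/n$ is $n^{-1+o(1)}$.

For a gamma-distributed noise, our basic inequality becomes an identity, and effective resistance is exactly a multiple of a relative entropy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G$ be a finite graph with a nonempty set $\partial V$ of boundary vertices. A spanning forest rooted on $\partial V$ assigns to every other vertex $x$ a neighbor $T(x)$, which we call its \emph{arrow}, in such a way that following the arrows from any vertex $z$ leads to a \emph{root} $r(z)\in\partial V$. A uniformly chosen forest is the uniform spanning tree with wired boundary conditions.

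This model is well understood at two extreme scales. Its local statistics are determinants of the transfer current~\cite{BP}. Its branches have scaling limits in dimensions two~\cite{LSW} and three~\cite{Kozma}. Kassel and Wu~\cite{KW} proved that the fields counting local patterns converge to white noise, and suggested that local fields might nevertheless say something about the scaling limit of the tree. We study the following form of their question: how much of the macroscopic connectivity can be recovered from an incomplete record of the arrows?

Erase each arrow of a uniform forest $T$ independently with probability $\eps$. Let $T'$ be uniform among the forests that contain all the remaining arrows, and let $r'(z)$ be the root of $z$ in $T'$. We call $T'$ the \emph{$\eps$-resampling} of $T$. In critical planar percolation, resampling any fixed fraction of the edges makes crossing events asymptotically independent~\cite{BKS}. One could expect the same here, since a planar branch of diameter $n$ has about $n^{5/4}$ vertices~\cite{Kenyon} and is cut at a fraction $\eps$ of them.

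The opposite happens. We prove in Theorem~\ref{conductance} that on any graph, for any partition $\partial V=A\sqcup B$ and any vertex $z$,
\begin{equation}\label{main}
\P\big(r(z)\in A,\ r'(z)\in B\big)\le\frac{\eps}{1-\eps}\,\mathcal C(A,B)\,,
\end{equation}
where $\mathcal C(A,B)$ is the effective conductance. In a square grid wired on two opposite sides, the right-hand side is bounded independently of the size of the grid. For the two-component forest separating the center of the grid from its boundary, it shows that a vanishing fraction of the arrows suffices to tell which component a vertex belongs to. Theorem~\ref{converse} is an inequality in the other direction.

Our second set of results concerns the wired tree in a domain of $\R^d$ with mesh $1/n$. For $d=2$, the roots $r(z)$ and $r'(z)$ are macroscopically close with probability $1-O(\sqrt\eps)$, uniformly in $n$ (Theorem~\ref{stable}). Moreover, no level of noise $\eps<1$ makes them asymptotically independent (Theorem~\ref{memory}). Thus an arbitrarily small positive fraction of the arrows carries information about the scaling limit. For $d=3$, the two roots are close when $\eps\ll1/n$ and asymptotically independent when $\eps\gg(\log n)/n$ (Theorem~\ref{three}). The noise exponent is therefore exactly $1$, although the growth exponent of the branches is not known in this dimension.

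Lastly, we exhibit an exactly solvable noise. For it the logarithm disappears, and the relative entropy between the observations of a tree rooted at $a$ and of a tree rooted at $b$ is proportional to the effective resistance between $a$ and $b$ (Theorem~\ref{entropy}).

The proofs rest on one computation. Given the remaining arrows, the probability $f(z)$ that $r(z)\in A$ is harmonic for a nonreversible walk, which follows the arrows where they are known and moves at random elsewhere. The uncertainty $f(z)(1-f(z))$ is a sum of local energies of $f$ along this walk. We show that the mean energy at $x$ is at most $\eps/(1-\eps)$ times the covariance of $f(z)$ with the \emph{ordinary} Laplacian of $f$ at $x$. Summed over $x$, these Laplacians leave only a boundary flux. No estimate on the random environment is needed.

Noise sensitivity was introduced by Benjamini, Kalai and Schramm~\cite{BKS}. Sharp thresholds are known for planar percolation~\cite{GPS} and for the minimal spanning tree of the complete graph~\cite{IP}. Those models are functions of independent variables, for which stability follows from a count of pivotal variables. For spanning trees such a count does not by itself control a joint resampling. For instance, the state of an undirected edge is determined by the states of all the others~\cite{HL}. The pivotal vertices of our problem are the places where a branch touches another component, and Bou-Rabee~\cite{BR} recently used counts of such contacts, with means given by conductances, to prove that planar sandpile avalanches are finite. Treating a conditioned critical model as a disordered system is standard in Bayesian inference; see Nahum and Jacobsen~\cite{NJ}. Theorem~\ref{entropy} uses Sabot's time reversal of Dirichlet environments~\cite{Sabot}.

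Our stability and sensitivity theorems concern the partition of the vertices according to their roots. We do not prove the corresponding statements for the shape of the branches inside a component.

Section~\ref{dha} fixes notation and computes the effect of changing the environment at one vertex. Section~\ref{noise} contains the flux identity and the two inequalities for general graphs. Lattices are treated in Section~\ref{sl} and the solvable noise in Section~\ref{gamma}. Section~\ref{questions} lists open problems, and the appendix proves a coalescence estimate.

\section{Discrete harmonic analysis}\label{dha}

Let $\G=(V,E,\partial V)$ be a finite simple graph in which every vertex is connected to $\partial V$, and set $V^\circ=V\setminus\partial V$. We write $d_x$ for the degree of $x$, and
\[
\langle u,v\rangle=\sum_{x\in V^\circ}u(x)v(x)\,,\qquad
\Delta u(x)=\sum_{y\sim x}\big(u(x)-u(y)\big)\,.
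\]
On functions vanishing on $\partial V$, the Laplacian $\Delta$ is symmetric and invertible. Its inverse is the Green function $G$.

An \emph{environment} is a family $\omega=(\omega_{xy})_{x\in V^\circ,\,y\sim x}$ of nonnegative weights, with no symmetry assumed. Its \emph{row} at $x$ is $(\omega_{xy})_{y\sim x}$. A forest $T$ has weight $\prod_x\omega_{xT(x)}$. We let $Z(\omega)$ be the total weight, and call $\omega$ \emph{admissible} if $Z(\omega)>0$. The $\omega$-walk jumps from $x$ to $y$ with probability $p_{xy}=\omega_{xy}/\sum_w\omega_{xw}$ and stops on $\partial V$. By Wilson's algorithm~\cite{Wilson}, which applies to nonreversible chains, the root of $z$ in the $\omega$-weighted forest has the law of the exit point of the $\omega$-walk from $z$.

Fix $z\in V^\circ$, an admissible $\omega$, and a function $g:\partial V\to[0,1]$. Let $f(w)$ be the mean of $g(r(w))$ in the $\omega$-weighted forest. Then $f$ is a martingale along the $\omega$-walk. Define the \emph{energy} at $x\in V^\circ$ by
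\[
e_x=N(z,x)\sum_{y\sim x}p_{xy}\big(f(y)-f(x)\big)^2\,,
\]
where $N(z,x)$ is the expected number of visits to $x$ of the walk from $z$. Martingale increments are orthogonal, so the variance in the $\omega$-weighted forest is
\begin{equation}\label{energy}
\var_\omega\big(g(r(z))\big)=\sum_{x\in V^\circ}e_x\le\frac14\,.
\end{equation}
Each $e_x$ is a nonnegative quadratic form in $g$, and \eqref{energy} may be polarized.

Now fix $x\in V^\circ$ and suppose that the row of $\omega$ at $x$ is $\one=(1,\dots,1)$. Let $H(w)$ be the probability that the walk from $w$ visits $x$, time zero included. It does not depend on the row at $x$. For $y\sim x$, set
\[
s_y=1-H(y)\,,\qquad t_y=f(y)-f(x)\,,\qquad S=\sum_{y\sim x}s_y\,.
\]
Admissibility gives $S>0$. Harmonicity at $x$, and the Markov property at the first visit to $x$, give
\begin{equation}\label{ts}
\sum_{y\sim x}t_y=0\,,\qquad |t_y|\le s_y\le1\,.
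\end{equation}
For a nonnegative vector $a=(a_y)_{y\sim x}$, let $\omega^a$ be obtained from $\omega$ by replacing the row at $x$ by $a$. Put
\[
\kappa_a=\frac{a\cdot t}{a\cdot s}\,,\qquad \kappa_y=\frac{t_y}{s_y}\,,
\]
with the convention $0/0=0$. These numbers lie in $[-1,1]$.

\begin{lemma}\label{row}
We have $Z(\omega^a)=Z(\omega)\,(a\cdot s)/S$. If $a\cdot s>0$, the function $f^a$ and the energy $e_x^a$ associated with $\omega^a$ satisfy
\[
f^a=f+\kappa_aH\,,\qquad \Delta f^a(x)=S\kappa_a\,,\qquad
e_x^a=\frac{H(z)}{a\cdot s}\sum_{y\sim x}a_y(t_y-\kappa_as_y)^2\,.
\]
\end{lemma}

\begin{proof}
A forest with $T(x)=y$ is the same thing as a forest rooted on $\partial V\cup\{x\}$ in which the root of $y$ is not $x$. By Wilson's algorithm, these make up a fraction $s_y$ of the total weight of forests rooted on $\partial V\cup\{x\}$. Hence $Z(\omega^a)$ is proportional to $a\cdot s$.

For any $\kappa$, the function $f+\kappa H$ equals $g$ on $\partial V$ and is harmonic for the walk away from $x$. Its increment from $x$ to $y$ is $t_y-\kappa s_y$. The $a$-weighted sum of these increments vanishes for $\kappa=\kappa_a$, and their unweighted sum is $-S\kappa$. Finally, the $\omega^a$-walk from $z$ visits $x$ on average $H(z)(\sum_ya_y)/(a\cdot s)$ times.
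\end{proof}

\section{Noise in spanning forests}\label{noise}

\subsection{Observations}

A \emph{noise} is a family $(\mu_x)_{x\in V^\circ}$, where $\mu_x$ is a probability measure on rows at $x$ with mean $\one$. It defines a joint law of a forest and an environment:
\[
\P(T,d\omega)=\frac1{\#\{\text{forests}\}}\prod_{x\in V^\circ}\omega_{xT(x)}\,\mu_x(d\omega_{x\cdot})\,.
\]
The forest $T$ is uniform. Given $T$, the rows are independent, and the row at $x$ is a noisy observation of $T(x)$. The environment is almost surely admissible, and given $\omega$, the forest is $\omega$-weighted. Therefore
\[
f(w)=\E[g(r(w))\mid\omega]\,,
\]
and $h=\E f$ is the ordinary harmonic extension of $g$. We let $T'$ be a conditionally independent copy of $T$ given $\omega$, so that
\begin{equation}\label{replica}
\cov\big(g(r(z)),g(r'(w))\big)=\cov\big(f(z),f(w)\big)\,.
\end{equation}

Write $1_y$ for the indicator vector of $y$. The \emph{resampling noise} is
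\[
\mu_x=\eps\,\delta_{\one}+\frac{1-\eps}{d_x}\sum_{y\sim x}\delta_{d_x1_y}\,,\qquad 0<\eps<1\,.
\]
Given $T$, the row at $x$ is $\one$ with probability $\eps$, and otherwise reveals $T(x)$. For this noise, $T'$ is the $\eps$-resampling of $T$.

\subsection{The flux identity}

Let $\E^x$ denote expectation for the noise in which $\mu_x$ is replaced by $\delta_\one$. Under $\E^x$ we use the notation $H,s,t,S$ of Section~\ref{dha}. If $\omega^a$ is admissible then so is $\omega^\one$. Hence Lemma~\ref{row} gives, for bounded or nonnegative $F$,
\begin{equation}\label{cavity}
\E F(\omega)=\E^x\int_{a\cdot s>0}\frac{a\cdot s}{S}\,F(\omega^a)\,\mu_x(da)\,.
\end{equation}
In particular,
\begin{equation}\label{meanenergy}
\E e_x=\E^x\bigg[\frac{H(z)}S\int_{a\cdot s>0}\sum_{y\sim x}a_y(t_y-\kappa_as_y)^2\,\mu_x(da)\bigg]\,.
\end{equation}
For a nondecreasing function $\phi:[0,1]\to\R$, define
\[
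q_x^\phi=\E^x\int(a\cdot t)\Big[\phi\big(f(z)+\kappa_aH(z)\big)-\phi\big(f(z)\big)\Big]\mu_x(da)\,.
\]
The integrand is nonnegative, because $\kappa_a$ has the sign of $a\cdot t$. When $\phi$ is the identity we write
\begin{equation}\label{q}
q_x=\E^x\bigg[H(z)\int\frac{(a\cdot t)^2}{a\cdot s}\,\mu_x(da)\bigg]\,.
\end{equation}

\begin{proposition}\label{flux}
For any noise, $q_x^\phi=\E[\phi(f(z))\,\Delta f(x)]$. Consequently, for any function $\chi$ vanishing on $\partial V$,
\begin{equation}\label{fluxid}
\sum_{x\in V^\circ}\chi(x)\,q_x^\phi=\E\big[\phi(f(z))\,\langle\Delta\chi,f-h\rangle\big]\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{cavity} and Lemma~\ref{row},
\[
\E[\phi(f(z))\,\Delta f(x)]=\E^x\int_{a\cdot s>0}(a\cdot t)\,\phi\big(f(z)+\kappa_aH(z)\big)\,\mu_x(da)\,.
\]
By \eqref{ts}, $a\cdot t=0$ whenever $a\cdot s=0$, so the restriction may be dropped. Also $\int a\cdot t\,\mu_x(da)=\sum_yt_y=0$, so we may subtract $\phi(f(z))$ from the second factor. This proves the first claim. For the second, $f-h$ vanishes on $\partial V$ and $\Delta h=0$, whence $\langle\chi,\Delta f\rangle=\langle\Delta\chi,f-h\rangle$.
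\end{proof}

For the resampling noise, $e_x=0$ when the arrow at $x$ is revealed, and
\[
\E e_x=\eps\,\E^x\bigg[H(z)\sum_{y\sim x}\frac{t_y^2}{S}\bigg]\,,\qquad
q_x=(1-\eps)\,\E^x\bigg[H(z)\sum_{y\sim x}\frac{t_y^2}{s_y}\bigg]\,.
\]
Since $s_y\le S$, we obtain the basic inequality
\begin{equation}\label{basic}
\E e_x\le\frac{\eps}{1-\eps}\,q_x\,.
\end{equation}

\subsection{Effective conductance}

For a partition $\partial V=A\sqcup B$, the effective conductance $\mathcal C(A,B)$ is the total current entering $B$ when $A$ is held at potential $1$ and $B$ at potential $0$.

\begin{theorem}\label{conductance}
Let $T'$ be the $\eps$-resampling of $T$. For every vertex $z$,
\[
\P\big(r(z)\in A,\ r'(z)\in B\big)\le\frac{\eps}{1-\eps}\,\mathcal C(A,B)\,.
\]
\end{theorem}

\begin{proof}
We may assume $z\in V^\circ$. Take $g=1_A$. By \eqref{energy}, \eqref{basic} and Proposition~\ref{flux}, the probability is
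\[
\E[f(z)(1-f(z))]=\sum_x\E e_x\le\frac{\eps}{1-\eps}\,\E\Big[f(z)\sum_x\Delta f(x)\Big]\,.
\]
The edges inside $V^\circ$ cancel in the last sum, so
\[
\sum_{x\in V^\circ}\Delta f(x)=\sum_{x\in V^\circ}\ \sum_{b\in\partial V,\,b\sim x}\big(f(x)-g(b)\big)
\le\sum_{x\in V^\circ}\ \sum_{b\in B,\,b\sim x}f(x)\,.
\]
The right-hand side is nonnegative. Its mean is the current that $h$ sends from $V^\circ$ into $B$, which is at most $\mathcal C(A,B)$. We conclude using $0\le f(z)\le1$.
\end{proof}

\begin{remark}
The bound is sharp up to a factor $4$, for every $\eps$. Let $z$ be a midpoint of a path with $m$ edges joining $A$ to $B$, so that $\mathcal C(A,B)=1/m$. Let $i$ and $j$ be the distances from $z$ to the nearest root or unerased vertex on each side. The probability in Theorem~\ref{conductance} is $\frac\eps m\E\frac{ij}{i+j}\ge\frac\eps{2m}\E\min(i,j)$, and $\E\min(i,j)\to1/(1-\eps^2)$ as $m\to\infty$.
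\end{remark}

\begin{corollary}\label{cor}
\textup{(i)} In the grid $\{0,\dots,n\}^2$ rooted on its left and right sides, the expected fraction of vertices attached to different sides in $T$ and $T'$ is at most $4\eps/(1-\eps)$.

\textup{(ii)} In the grid $\{-n,\dots,n\}^2$ rooted at the origin and on its four sides, reveal each arrow independently with probability $p$. For each $z$, the revealed arrows decide whether $r(z)=0$ with error probability at most $C/(p\log n)$.
\end{corollary}

\begin{proof}
The conductance is $(n+1)/n$ in (i), and of order $1/\log n$ in (ii). In (ii), guessing the more likely answer has error probability $\E\min(f(z),1-f(z))\le2\E[f(z)(1-f(z))]$.
\end{proof}

For $|z|$ of order $\sqrt n$, the event in (ii) has probability tending to $1/2$, and it is recovered from a sample of vanishing density. This cannot happen for independent variables, where a sample of density $p$ explains at most a fraction $p$ of the variance of any function.

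\subsection{A converse inequality}

Inequality \eqref{basic} is wasteful when some $s_y$ is much smaller than $S$. We repair this by giving the observer more information, in a form that makes such unlikely arrows contribute to the energy.

\begin{theorem}\label{converse}
Suppose that $d_x\le\Lambda$ for all $x\in V^\circ$, and let $T'$ be the $\eps$-resampling of $T$. For any $g:\partial V\to[0,1]$ and any probability measure $\nu$ on $V^\circ$,
\[
\cov\big(\langle\nu,g\circ r\rangle,\langle\nu,g\circ r'\rangle\big)\le\frac{C_\Lambda\log|V|}{\eps}\,\max_x G\nu(x)\,.
\]
\end{theorem}

\begin{proof}
Let $K=\lceil\log_2|V|\rceil$. For $d_x\ge2$, let $\sigma_x$ be the law of the row
\[
a=\frac{d_x}{1+2^{-k}}\,\big(1_u+2^{-k}1_v\big)\,,
\]
where $(u,v)$ is a uniform ordered pair of distinct neighbors of $x$, and $k$ is independent and uniform in $\{0,\dots,K\}$. For $d_x=1$, let $\sigma_x=\delta_\one$. By symmetry, $\sigma_x$ has mean $\one$.

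We work with the noise obtained from the resampling noise by replacing $\eps\delta_\one$ with $\eps\sigma_x$. Changing every row with two nonzero entries into $\one$ recovers the resampling noise, jointly with $T$. By \eqref{replica} and Jensen's inequality, it is enough to bound $\var\langle\nu,f\rangle$ for the new noise.

Fix $z$ and $x$, and let $v$ be a neighbor of $x$ maximizing $s_v$. Cauchy--Schwarz gives $(a\cdot t)^2/(a\cdot s)\le\sum_ua_us_u\kappa_u^2$. Since $\sum_us_u\kappa_u=0$, formula \eqref{q} yields
\begin{equation}\label{qupper}
q_x\le\E^x\Big[H(z)\sum_us_u\kappa_u^2\Big]\le\E^x\Big[H(z)\sum_{u\ne v}s_u(\kappa_u-\kappa_v)^2\Big]\,.
\end{equation}
The neighbors with $s_u<2^{-K}s_v$ contribute at most $4\Lambda/|V|$.

For any other $u\ne v$, choose $k\in\{0,\dots,K\}$ with $s_u/2\le2^{-k}s_v\le s_u$. For the row $a$ indexed by $(u,v,k)$,
\[
|\kappa_v-\kappa_a|=\frac{s_u}{s_u+2^{-k}s_v}\,|\kappa_v-\kappa_u|\ge\frac12|\kappa_v-\kappa_u|\,.
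\]
We also have $a_vs_v\ge d_xs_u/4$ and $s_v/S\ge1/d_x$. The term $y=v$ in \eqref{meanenergy} therefore satisfies
\[
\frac1S\,a_vs_v^2(\kappa_v-\kappa_a)^2\ge\frac1{16}\,s_u(\kappa_u-\kappa_v)^2\,.
\]
Each triple $(u,v,k)$ has mass at least $\eps/(\Lambda^2(K+1))$. Comparing with \eqref{qupper}, we get
\[
q_x\le\frac{16\Lambda^2(K+1)}\eps\,\E e_x+\frac{4\Lambda}{|V|}\,.
\]
By \eqref{energy}, $\sum_xq_x\le C_\Lambda\eps^{-1}\log|V|$. Taking $\chi=G\nu$ in \eqref{fluxid} gives
\[
\cov\big(f(z),\langle\nu,f\rangle\big)=\sum_xG\nu(x)\,q_x\,,
\]
and it remains to average over $z$ with respect to $\nu$.
\end{proof}

\section{Scaling limits}\label{sl}

Let $d\ge2$ and let $D\subset[-1,1]^d$ be open. We take $V^\circ=D\cap n^{-1}\Z^d$, and let $\partial V$ consist of the other lattice points adjacent to $V^\circ$. No regularity of $D$ is assumed. Throughout this section, $T'$ is the $\eps$-resampling of $T$.

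\subsection{Localization of the energy}

Let $A,B\subset\R^d$ be at distance at least $\eta>0$ from each other, and let $n\ge3/\eta$. We mark with $A$ or $B$ the quantities associated with $g=1_A$ or $g=1_B$. By mollification, there is a smooth $\varphi:\R^d\to[0,1]$ with second derivatives bounded by $C\eta^{-2}$, equal to $0$ within distance $\eta/3$ of $A$ and to $1$ within distance $\eta/3$ of $B$. Set
\[
\chi_A=\varphi1_{V^\circ}\,,\quad\chi_B=(1-\varphi)1_{V^\circ}\,,\qquad
\mathcal E_A=\sum_x\chi_A(x)e_{x,A}\,,\quad\mathcal E_B=\sum_x\chi_B(x)e_{x,B}\,.
\]
Thus $\mathcal E_A$ is the energy of $f_A$ away from $A$.

\begin{lemma}\label{local}
Almost surely,
\begin{equation}\label{product}
f_A(z)f_B(z)\le\tfrac12\big(\sqrt{\mathcal E_A}+\sqrt{\mathcal E_B}\big)\,.
\end{equation}
Moreover, with $M=C_d\,\eta^{-2}n^{d-2}$, every nondecreasing $\phi$ satisfies
\begin{equation}\label{localflux}
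\sum_x\chi_A(x)\,q^\phi_{x,A}\le M\sup|\phi|\,,
\end{equation}
and the same holds for $B$.
\end{lemma}

\begin{proof}
Given $\omega$, the covariance of $1_A(r(z))$ and $1_B(r(z))$ is $-f_A(z)f_B(z)$. Polarizing \eqref{energy} gives
\[
f_A(z)f_B(z)\le\sum_x\big(\chi_A(x)+\chi_B(x)\big)\sqrt{e_{x,A}\,e_{x,B}}\,.
\]
Each total energy is at most $1/4$, so \eqref{product} follows by Cauchy--Schwarz.

The function $\chi_A$ vanishes at the neighbors of $A\cap\partial V$. Summation by parts gives
\[
\langle\Delta\chi_A,h_A\rangle=\sum_{x\in V^\circ}\ \sum_{b\in A\cap\partial V,\,b\sim x}\chi_A(x)=0\,.
\]
On $V^\circ$ we have $\Delta\chi_A\ge\Delta\varphi\ge-C\eta^{-2}n^{-2}$. The positive and negative parts of $\Delta\chi_A$ have the same scalar product with $h_A$, and $|V^\circ|\le Cn^d$. Hence $\langle|\Delta\chi_A|,h_A\rangle\le M$. By \eqref{fluxid}, and since $f_A\ge0$ has mean $h_A$,
\[
\sum_x\chi_A(x)\,q^\phi_{x,A}=\E\big[\phi(f_A(z))\langle\Delta\chi_A,f_A\rangle\big]\le\langle|\Delta\chi_A|,h_A\rangle\sup|\phi|\,.\qedhere
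\]
\end{proof}

\begin{theorem}\label{stable}
For each $\eta>0$ there is $C=C(d,\eta)$ such that, for all $D$, $n$, $z$ and $\eps$,
\[
\P\big(|r(z)-r'(z)|>\eta\big)\le C\sqrt{\eps\,n^{d-2}}\,.
\]
In particular, for $d=2$ this probability tends to $0$ with $\eps$, uniformly in the mesh and the domain.
\end{theorem}

\begin{proof}
We may assume $\eps\le1/2$. We may also assume $n\ge9/\eta$, since the probability is at most $\eps|V^\circ|$. Cover $[-2,2]^d$ by finitely many sets of diameter at most $\eta/3$. If $|r(z)-r'(z)|>\eta$, the two roots lie in sets $A$ and $B$ of the cover at distance at least $\eta/3$. For such a pair, \eqref{basic} and \eqref{localflux} bound $\E\mathcal E_A$ and $\E\mathcal E_B$ by $C\eps n^{d-2}$. By \eqref{product},
\[
\P\big(r(z)\in A,\ r'(z)\in B\big)=\E[f_A(z)f_B(z)]\le C\sqrt{\eps\,n^{d-2}}\,.
\]
We conclude by summing over pairs.
\end{proof}

\subsection{Sparse samples in the plane}

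We turn to $\eps$ close to $1$. The point is that \eqref{localflux} involves only the size of $\phi$, while the energy is bounded using its slope. This prevents $f_A(z)$ and $f_B(z)$ from both being concentrated.

\begin{theorem}\label{memory}
Let $d=2$, let $A$ and $B$ be at distance at least $\eta$, and let $n\ge3/\eta$. Suppose that $r(z)$ lies in each of $A$ and $B$ with probability at least $2\alpha>0$. There is $c=c(\eta,\alpha)>0$ such that, for every $\eps\in(0,1)$,
\[
\cov\big(1_A(r(z)),1_A(r'(z))\big)+\cov\big(1_B(r(z)),1_B(r'(z))\big)\ge c\,(1-\eps)^2\,.
\]
\end{theorem}

The hypothesis holds with $\alpha$ independent of large $n$ when $D$ is connected and smooth, $z$ stays in a compact subset of $D$, and $A,B$ are disjoint closed discs centered on $\partial D$.

\begin{proof}
Let $p=1-\eps$, $v_A(p)=\var f_A(z)$, and $v=v_A+v_B$. By \eqref{replica}, we must show that $v(p)\ge cp^2$. The quantity $\E[f_A(z)^2]$ is affine in each $\mu_x$. Differentiating with the help of \eqref{cavity}, and using $\sum_ys_y\kappa_y=0$, we find
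\begin{equation}\label{russo}
v_A'(p)=\sum_x\E^x\Big[H(z)^2\sum_y\frac{s_y\kappa_y^2}S\Big]\ge0\,.
\end{equation}

Let $0<\delta\le\alpha$, and let $U_A$ be the event $|f_A(z)-h_A(z)|\le\delta$. Since $e_{x,A}=0$ when the arrow at $x$ is revealed,
\[
\E[1_{U_A}\mathcal E_A]\le\sum_x\chi_A(x)\,\E^x\Big[1_{U_A}H(z)\sum_y\frac{t_y^2}S\Big]\,.
\]
We split each term according to the size of $H(z)$. As $t_y^2\le s_y\kappa_y^2$, the part where $H(z)>\delta$ sums to at most $v_A'(p)/\delta$, by \eqref{russo}. For the other part, let $\phi(u)$ be $u-h_A(z)$ truncated to $[-2\delta,2\delta]$. On $U_A\cap\{H(z)\le\delta\}$, the increment of $\phi$ in the definition of $q_{x,A}^\phi$ equals $\kappa_aH(z)$. Elsewhere the integrand is nonnegative. Thus
\[
q_{x,A}^\phi\ge p\,\E^x\Big[1_{U_A}1_{\{H(z)\le\delta\}}H(z)\sum_y\frac{t_y^2}{s_y}\Big]\,.
\]
Using $s_y\le S$ and \eqref{localflux}, we obtain
\[
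\E[1_{U_A}\mathcal E_A]\le\frac{2\delta M}p+\frac{v_A'(p)}\delta\,,
\]
where $M$ does not depend on $n$ because $d=2$. The same holds for $B$.

On $U_A\cap U_B$ we have $f_A(z)f_B(z)\ge\alpha^2$, so $\mathcal E_A+\mathcal E_B\ge2\alpha^4$ by \eqref{product}. Chebyshev's inequality now gives
\[
2\alpha^4\Big(1-\frac{v(p)}{\delta^2}\Big)\le\frac{4\delta M}p+\frac{v'(p)}\delta\,.
\]
Take $\delta=c_0p$ with $c_0=\min(\alpha,\alpha^4/(8M))$. For every $p\in(0,1)$, we get
\[
v(p)\ge\tfrac12c_0^2p^2\qquad\text{or}\qquad v'(p)\ge\tfrac12\alpha^4c_0p\,.
\]
If the first alternative holds somewhere in $[p/2,p]$, then $v(p)\ge c_0^2p^2/8$ by monotonicity. Otherwise, integrating the second gives $v(p)\ge\alpha^4c_0p^2/8$.
\end{proof}

\subsection{Dimension three}

\begin{theorem}\label{three}
Let $d=3$, let the vertices $z_n$ converge to a point of $D$, and let $\eps=\eps_n$. If $n\eps_n\to0$, then $|r(z_n)-r'(z_n)|\to0$ in probability. If $n\eps_n/\log n\to\infty$, then
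\[
\sup_{A,B\subset\partial V}\Big|\P\big(r(z_n)\in A,\ r'(z_n)\in B\big)-\P\big(r(z_n)\in A\big)\P\big(r(z_n)\in B\big)\Big|\longrightarrow0\,.
\]
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{stable}. The difference in the second is $\cov(f_A(z_n),f_B(z_n))$, so it suffices to prove that $\var f(z_n)\to0$ uniformly in $g$.

For small $\rho>0$, let $\nu$ be uniform on the vertices within distance $\rho$ of $z_n$. Comparison with the Green function of $\Z^3$ gives $G(x,y)\le C/(1+n|x-y|)$, hence $\max G\nu\le C/(\rho n)$. By Theorem~\ref{converse} and the triangle inequality in $L^2$,
\[
\sqrt{\var f(z_n)}\le C\sqrt{\frac{\log n}{\rho\,n\eps_n}}+\max_{|w-z_n|\le\rho}\sqrt{\P\big(r(w)\ne r(z_n)\big)}\,.
\]
Let $n\to\infty$ and then $\rho\to0$. The last term tends to zero by Lemma~\ref{coalesce}.
\end{proof}

\section{An exactly solvable noise}\label{gamma}

\subsection{Energy and flux}

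The \emph{gamma noise} with parameter $\beta>0$ is the noise in which the coordinates of each row are independent under $\mu_x$, and gamma distributed with shape $\beta$ and mean $1$. Given $T$, the weight of each arrow has shape $\beta+1$ instead. Small values of $\beta$ correspond to accurate observations.

\begin{proposition}\label{exact}
For the gamma noise, $\E e_x=\beta q_x$. Consequently,
\[
\beta\,\cov\big(f(z),f(w)\big)=\sum_xG(w,x)\,\E e_x\,.
\]
\end{proposition}

\begin{proof}
Let $u_y=t_y-\kappa_as_y$. Then $\sum_y(a_y-1)u_y=S\kappa_a$ and $\partial\kappa_a/\partial a_y=u_y/(a\cdot s)$. The derivative of $(a\cdot t)u_y$ with respect to $a_y$ is therefore $u_y^2$. Apply the integration by parts formula $\beta\int(a_y-1)F\,d\mu_x=\int a_y\,\partial_{a_y}F\,d\mu_x$ to $F=(a\cdot t)u_y$, and sum over $y$:
\[
\beta S\int\frac{(a\cdot t)^2}{a\cdot s}\,\mu_x(da)=\int\sum_ya_yu_y^2\,\mu_x(da)\,.
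\]
The first claim follows from \eqref{meanenergy} and \eqref{q}. The second is \eqref{fluxid} with $\chi=G(w,\cdot)$.
\end{proof}

Using this identity in place of \eqref{basic}, we obtain Theorem~\ref{conductance} with bound $\beta\,\mathcal C(A,B)$ and Theorem~\ref{stable} with bound $C\sqrt{\beta n^{d-2}}$. By \eqref{energy}, Theorem~\ref{converse} holds with bound $\max G\nu/(4\beta)$. The two conclusions of Theorem~\ref{three} thus hold when $n\beta\to0$ and $n\beta\to\infty$ respectively.

\subsection{Resistance as a relative entropy}

We finally ask what the observation says about the position of the root. Consider a finite connected network without boundary, with conductances $c_{xy}$ and effective resistance $\mathcal R$. Under $\mu$, let the weights $\omega_{xy}$ of all directed edges be independent and gamma distributed, with shape $\beta c_{xy}$ and mean $c_{xy}$. Let $Z_a(\omega)$ be the total weight of the spanning trees oriented towards a vertex $a$. The observation of the random spanning tree rooted at $a$ has law
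\[
Q_a(d\omega)=\frac{Z_a(\omega)}{Z_a(c)}\,\mu(d\omega)\,,
\]
and the denominator does not depend on $a$.

\begin{theorem}\label{entropy}
For any two vertices $a$ and $b$,
\[
\int\log\frac{dQ_a}{dQ_b}\,dQ_a=\frac{\mathcal R(a,b)}\beta\,.
\]
\end{theorem}

\begin{proof}
Write $\omega_{xy}=\omega_xp_{xy}$, where $p$ is a stochastic matrix. Let $\pi$ be its invariant law, and $\check p_{xy}=\pi(y)p_{yx}/\pi(x)$ its time reversal. Under $\mu$, the matrix $p$ is independent of $(\omega_x)$, and its rows are independent Dirichlet vectors with symmetric parameters $\beta c_{xy}$. Sabot's lemma \cite[Lemma~1]{Sabot} states that in this case $\check p$ has the same law as $p$.

We have $Z_a(\omega)=Z_a(p)\prod_{x\ne a}\omega_x$. By the matrix-tree theorem, $Z_a(p)$ is a principal minor of $I-p$, so it equals $Z_a(\check p)$. It follows that $\check\omega_{xy}=\omega_x\check p_{xy}$ defines an environment with the same law as $\omega$ under $Q_a$. Since $\pi(x)$ is proportional to $Z_x(p)$,
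\[
\check\omega_{xy}=\omega_{yx}\,Z_y(\omega)/Z_x(\omega)\,.
\]

Raising the shape of a gamma variable from $k$ to $k+1$, at fixed scale, adds $1/k$ to the mean of its logarithm. Let $T$ be the random spanning tree rooted at $a$, which has no arrow at $a$. For $x\sim y$ we get
\[
\int\log\frac{Z_y}{Z_x}\,dQ_a=\int(\log\omega_{xy}-\log\omega_{yx})\,dQ_a
=\frac{\P(T(x)=y)-\P(T(y)=x)}{\beta c_{xy}}\,.
\]
Let $G$ be the Green function of the network grounded at $a$. Wilson's algorithm gives $\P(T(x)=y)=c_{xy}(G(x,x)-G(y,x))$, and $G(x,x)=\mathcal R(a,x)$. The last display therefore equals $(\mathcal R(a,x)-\mathcal R(a,y))/\beta$. Summing along a path from $b$ to $a$ completes the proof.
\end{proof}

Apply this to a wired exhaustion of an infinite network, with $a$ the boundary and $b$ a fixed vertex. The information that distinguishes a root at infinity from a root at $b$ is then unbounded exactly when the network is recurrent.

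\section{Questions}\label{questions}

\begin{enumerate}
\item Is the whole scaling limit of the planar tree noise stable, including the shape of its branches?

\item Can the logarithm be removed from Theorem~\ref{converse}? Proposition~\ref{exact} shows that it can for the gamma noise.

\item For fixed $\eps$, does the planar pair $(T,T')$ have a conformally invariant scaling limit? Do all local noises lead to the same one-parameter family of couplings?

\item The forest in Corollary~\ref{cor}(ii) describes one wave of topplings in the abelian sandpile. Does the local information on the size of a wave persist through many successive waves? Could this improve the logarithmic avalanche bound of~\cite{BR} on $\Z^2$ to a power law? We have not been able to prove this.
\end{enumerate}

\appendix

\section{Coalescence in dimension three}

We prove the estimate used in Theorem~\ref{three}, by applying on many scales a symmetry argument of Lyons, Peres and Schramm~\cite{LPS}. We work in lattice units, and $B(m)$ is the ball of radius $m$ around $z$.

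\begin{lemma}\label{coalesce}
There are $c\in(0,1)$ and $C<\infty$ with the following property. Let $K\ge8$, $J\ge1$ and $m\ge C$, and suppose that $B(K^Jm)\subset V^\circ\subset\Z^3$. Then, for $w\in B(m)$,
\[
\P\big(r(w)\ne r(z)\big)\le(1-c)^J+C/K\,.
\]
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be independent simple random walks from $z$ and $w$, stopped on $\partial V$. In Wilson's algorithm, $r(w)=r(z)$ as soon as $Y$ meets the loop erasure of $X$. Let $m_j=K^jm$, and let $\mathcal F_j$ be generated by the two walks up to their exits from $B(m_j)$.

Fix $j<J$. Let $N$ count the pairs $(k,l)$ with $X_k=Y_l$ such that each walk has already left $B(m_j)$, but not yet $B(4m_j)$, at the corresponding time. The Green function of $\Z^3$ is of order $1/(1+|x-y|)$, and the usual moment computation \cite[Chapter~3]{Lawler} gives
\[
\E[N\mid\mathcal F_j]\ge cm_j\,,\qquad\E[N^2\mid\mathcal F_j]\le Cm_j^2\,.
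\]
For such a pair, let $\gamma\subset B(4m_j)$ be the loop erasure of $X[0,k]$. Let $i_X$ be the smallest index of a vertex of $\gamma$ visited by $X$ between time $k$ and its exit from $B(m_{j+1})$. Define $i_Y$ in the same way, using $Y$ from time $l$. Call the pair \emph{good} if $i_Y\le i_X$. Given $X[0,k]$ and $Y[0,l]$, the two continuations are independent and identically distributed, so the pair is good with probability at least $1/2$. The event $E_j\in\mathcal F_{j+1}$ that a good pair exists thus satisfies
\[
\P(E_j\mid\mathcal F_j)\ge\frac{\E[N\mid\mathcal F_j]^2}{4\,\E[N^2\mid\mathcal F_j]}\ge c\,.
\]

For a good pair, $Y$ meets $\gamma[0,i_X]$. This segment belongs to the final loop erasure of $X$, unless $X$ returns to $B(4m_j)$ after leaving $B(m_{j+1})$. Given $\mathcal F_{j+1}$, such a return has probability at most $C/K$. We conclude by considering the first $j$ for which $E_j$ occurs.
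\end{proof}

\end{document}
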